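\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\Gm{\mathbf{G}_m}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fp{\mathfrak{p}}
\def\lra{\longrightarrow}
\def\git{/\!\!/}
\def\red{\mathrm{red}}

\begin{document}

\title{Normality of Quiver Varieties in All Characteristics}
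\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\paragraph{Abstract.}
We prove that Nakajima quiver varieties are normal over every algebraically closed field. Crawley-Boevey established this in characteristic zero. When the moment map is flat we prove more: the quiver scheme is flat over $\Z$, commutes with base change, and has reduced fibers. Two obstacles arise at small primes. The first is that invariants of a closed subscheme need not extend to the ambient space. We show that they do extend in our setting, by bounding the rational cohomology of the terms of a Koszul complex. The second concerns Kleinian singularities and their symmetric powers, for which the McKay correspondence is not available. We treat these by comparing Hilbert series across characteristics.
}

\tableofcontents

\section{Introduction}

Let $Q$ be a finite quiver and let $k$ be an algebraically closed field. The quiver varieties of $Q$ are the Hamiltonian reductions of the spaces of representations of its double \cite{nak}. They include the Kleinian singularities and their symmetric powers, the closures of conjugacy classes of matrices, and the Calogero--Moser and Uhlenbeck spaces. A basic theorem of Crawley-Boevey \cite{cb3} states that affine quiver varieties are normal when $k$ has characteristic zero. Bellamy and Schedler \cite{bs} extended this to arbitrary stability conditions.

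For fixed data, spreading out gives normality away from a finite and unspecified set of primes. Donkin \cite{don1} treated closures of conjugacy classes at every prime, but to our knowledge the general case has remained open. In this paper we prove it, with no restriction on the characteristic, the quiver, or the parameters. We also extend to all characteristics the reducedness theorems of Gan--Ginzburg \cite{gg} and Zhou \cite{zhou} for quiver schemes with flat moment map.

We now state our results, and then describe the two points at which the proof in characteristic zero breaks down.

\subsection{Quiver Varieties}

Let $I$ be the vertex set of $Q$. Loops and multiple arrows are allowed. The double $\overline{Q}$ has an additional arrow $a^*\colon h(a)\to t(a)$ for each arrow $a\colon t(a)\to h(a)$ of $Q$. For a nonzero $\alpha\in\N^I$ put
\[
V=V(\alpha)=\bigoplus_{a\in\overline{Q}}\Hom(\Z^{\alpha_{t(a)}},\Z^{\alpha_{h(a)}}),\qquad G=G(\alpha)=\prod_{i\in I}\GL_{\alpha_i}.
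\]
We view these as schemes over $\Z$, and keep the same notation after base change. Let $\fg$ be the Lie algebra of $G$. The moment map is
\[
\mu\colon V\lra\fg,\qquad \mu(x)=\sum_{a\in Q}(x_ax_{a^*}-x_{a^*}x_a).
\]
Given a ring $S$ and $\lambda\in S^I$ with $\lambda\cdot\alpha=0$, we regard $\lambda$ as a tuple of scalar matrices and let $X_\lambda(\alpha)$ be the $S$-scheme $\mu^{-1}(\lambda)$. Since $\tr\mu=0$, its expected relative dimension is
\[
e(\alpha)=\dim V-\dim G+1.
\]
Now let $S=k$. For $\theta\in\Z^I$ with $\theta\cdot\alpha=0$, the {\em quiver scheme} $\cM_{\lambda,\theta}(\alpha)$ is the GIT quotient of $X_\lambda(\alpha)$ by $G$ with respect to $\theta$, as in \cite{king}. The {\em quiver variety} is the reduced scheme $M_{\lambda,\theta}(\alpha)=\cM_{\lambda,\theta}(\alpha)_{\red}$. When $\theta=0$ we omit it, so that $\cM_\lambda(\alpha)=\Spec\cO(X_\lambda(\alpha))^G$.

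\begin{theorem}\label{t:main}
Let $k$ be an algebraically closed field of any characteristic.
\begin{enumerate}
\item The variety $M_{\lambda,\theta}(\alpha)$ is normal.
\item If $\dim X_\lambda(\alpha)\le e(\alpha)$, then $\cM_{\lambda,\theta}(\alpha)$ is reduced, and hence normal.
\item The ring $\cO(M_\lambda(\alpha))$ is generated by the coefficients of the characteristic polynomials of the oriented cycles of $\overline{Q}$.
\end{enumerate}
\end{theorem}

We say that $\alpha$ is {\bf flat} if $\dim X_0(\alpha)=e(\alpha)$. This condition does not depend on $k$ (see Theorem~\ref{t:cb}). By homogeneity it implies that $\dim X_\lambda(\alpha)\le e(\alpha)$ for all $\lambda$.

\begin{theorem}\label{t:integral}
Let $S$ be a Noetherian ring and let $\lambda\in S^I$ satisfy $\lambda\cdot\alpha=0$. Suppose that the fibers of $X_\lambda(\alpha)$ over $S$ have dimension at most $e(\alpha)$, as is the case when $\alpha$ is flat. Then $\Spec\cO(X_\lambda(\alpha))^G$ is flat over $S$, its formation commutes with arbitrary base change, and its geometric fibers are normal.
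\end{theorem}

\begin{example}
Let $\GL_n$ act on the scheme of solutions to $[x,y]+vw=c\cdot 1$, where $x,y$ are $n\times n$ matrices, $v$ is $n\times r$, and $w$ is $r\times n$, with $r\ge1$. The corresponding dimension vector is flat. The quotient is therefore flat over $\Z[c]$ with geometrically normal fibers. For $c=0$ these are the Uhlenbeck spaces, and for $r=c=1$ they are the Calogero--Moser spaces. The primes $p\le n$ are included.
\end{example}

Let $\Sigma_\lambda$ denote the set of $\sigma\in\N^I$ for which $X_\lambda(\sigma)$ contains a simple representation. Normality yields a form of the decomposition theorem of \cite{cb2}.

\begin{theorem}\label{t:decomp}
Every connected component of $M_\lambda(\alpha)$ is isomorphic, via direct sum, to a product $\prod_t\Sym^{m_t}M_\lambda(\sigma_t)$. Here the $\sigma_t$ are distinct elements of $\Sigma_\lambda$ and $\alpha=\sum m_t\sigma_t$.
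\end{theorem}

\begin{remark}
We make no claim about the nilpotents of $\cM_{\lambda,\theta}(\alpha)$ when $X_\lambda(\alpha)$ has excess dimension. We prove that $M_0(\alpha)$ is connected, but we do not address connectedness for $\lambda\ne0$.
\end{remark}

\subsection{Lifting Invariants}

The outline of our proof is that of \cite{cb3}. An \'etale slice theorem reduces the problem to $\lambda=\theta=0$ and allows an induction on $\dim G$. If $\alpha\in\Sigma_0$, the locus not covered by the induction has codimension at least two in $X_0(\alpha)$, except in the Kleinian case. If $\alpha\notin\Sigma_0$, the variety is built from smaller ones by direct sums.

In characteristic zero, every invariant function on $X_\lambda(\alpha)$ extends to an invariant function on $V$. In characteristic $p$, general theory extends only some $p^n$th power of it. The direct sum maps could therefore be inseparable, and the quotient could fail to commute with reduction modulo $p$. The obstruction to extending invariants lies in the rational cohomology group $H^1(G,J)$, where $J$ is the ideal of $X_\lambda(\alpha)$.

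When $X_\lambda(\alpha)$ has the expected dimension, $J$ has a Koszul resolution. Its terms involve exterior powers of the adjoint representation, and these need not be acyclic at small primes. However, the $i$th term has cohomology only in degrees less than $i$, which is enough to force $H^1(G,J)=0$. This use of exterior powers is due to Fargues and Scholze \cite[\S VIII.5]{fs}, in the setting of Langlands parameters. A similar descent along a Koszul complex is used for matrix invariants by Dasgupta, Kakde, Silliman, and Wang \cite{dksw}.

\subsection{Kleinian Singularities}

Let $\delta$ be the minimal imaginary root of an extended Dynkin quiver. In characteristic zero, $M_0(\delta)$ is normal because it is the quotient of a plane by a finite group $\Gamma$. This description is lost at the primes dividing $|\Gamma|$.

We argue instead as follows. The lifting of invariants shows that the Hilbert series of $\cO(M_0(\delta))$ is independent of the characteristic. We then prove that the normalization of this ring is Gorenstein, so that the two Hilbert series satisfy the same functional equation. They differ by a polynomial, and no nonzero polynomial satisfies that equation.

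The multiples $m\delta$ with $m\ge2$ are not flat, so our lifting theorem does not apply to them. We add a framing vertex to restore flatness. A second comparison of Hilbert series then identifies $M_0(m\delta)$ with $\Sym^mM_0(\delta)$.

\section{The Moment Map and Normality}\label{s:main}

In this section we state the three results on which the proof rests. They are established in \S\S\ref{s:rc}--\ref{s:nil}. Assuming them, we prove the theorems of the introduction.

\subsection{Properties of the Moment Map}

Let $\epsilon_i\in\N^I$ denote the coordinate vectors. Put
\[
q(\alpha)=\alpha\cdot\alpha-\sum_{a\in Q}\alpha_{t(a)}\alpha_{h(a)},\qquad g(\alpha)=1-q(\alpha),
\]
and let $(\ ,\ )$ be the symmetric bilinear form with $(\alpha,\alpha)=2q(\alpha)$. The function $g$ is denoted $p$ in \cite{cb1}. The number of loops at $i$ is $g(\epsilon_i)$, and
\[
e(\alpha)=\alpha\cdot\alpha-1+2g(\alpha).
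\]
We write $\ell(\alpha)$ for the number of loops of $Q$ at vertices in the support of $\alpha$. The quiver with one vertex and one loop counts as extended Dynkin.

The following results of Crawley-Boevey hold in every characteristic. See \cite[Theorems 1.1, 1.2, 5.6, and 8.1]{cb1}.

\begin{theorem}[Crawley-Boevey]\label{t:cb} \
\begin{enumerate}
\item The vector $\alpha$ is flat if and only if $g(\alpha)\ge\sum g(\beta_t)$ for every decomposition $\alpha=\sum\beta_t$ into positive roots.
\item We have $\alpha\in\Sigma_\lambda$ if and only if $\alpha$ is a positive root, $\lambda\cdot\alpha=0$, and $g(\alpha)>\sum g(\beta_t)$ for every decomposition into two or more positive roots with $\lambda\cdot\beta_t=0$. In this case $X_\lambda(\alpha)$ is an integral complete intersection of dimension $e(\alpha)$, and its general point is simple.
\item If $\beta\in\Sigma_0$ and $\beta=\gamma+\gamma'$ with $\gamma,\gamma'\in\N^I$ nonzero, then $(\gamma,\gamma')\le-2$.
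\item Suppose that $Q$ is connected, that $\alpha_i>0$ and $(\alpha,\epsilon_i)\le0$ for all $i$, and that $\alpha\notin\Sigma_0$. Then either $Q$ is extended Dynkin and $\alpha=m\delta$ with $m\ge2$, or there is a partition $I=I_1\sqcup I_2$ with the following properties. Exactly one arrow joins $I_1$ and $I_2$. Its ends $i_1\in I_1$ and $i_2\in I_2$ satisfy $\alpha_{i_1}=1$ and one of:
\begin{enumerate}
\item $\alpha_{i_2}=1$;
\item the subquiver on $I_2$ is extended Dynkin, $\delta_{i_2}=1$, and $\alpha|_{I_2}$ is a multiple of $\delta$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Applying (3) with $\gamma=\epsilon_i$ when $\beta_i>0$, we find that
\begin{equation}\label{e:fund}
(\beta,\epsilon_i)\le0\quad\text{for all }\beta\in\Sigma_0\setminus\{\epsilon_i\}.
\end{equation}
We also use Donkin's theorem \cite{don2} that $k[V]^G$ is generated by the coefficients of the characteristic polynomials of oriented cycles. Finally, by \cite{king} the closed points of $\cM_{\lambda,\theta}(\alpha)$ correspond to the $\theta$-polystable representations. For $\theta=0$ these are the semisimple ones.

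Our first ingredient is proven in \S\ref{s:rc}.

\begin{theorem}\label{t:lift}
Under the hypotheses of Theorem~\ref{t:integral}, the ring $\cO(X_\lambda(\alpha))^G$ is flat over $S$ and its formation commutes with arbitrary base change. The restriction map $S[V]^G\to\cO(X_\lambda(\alpha))^G$ is surjective.
\end{theorem}

The second is proven in \S\ref{s:slice}.

\begin{theorem}\label{t:slice}
Let $x\in X_\lambda(\alpha)(k)$ be $\theta$-polystable, with stabilizer $H$. There are a quiver $Q'$ and a dimension vector $\kappa$ for $Q'$, with $H\cong G(\kappa)$, such that the following hold. Write $X'\subset V'$ for the zero fiber of the moment map of $(Q',\kappa)$.
\begin{enumerate}
\item Let $V^\circ\subset V$ be the nonvanishing locus of a semi-invariant that is nonzero at $x$ and whose weight is a positive multiple of $\theta$. There are an $H$-module $E$ and \'etale morphisms of pointed affine schemes
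\[
(V^\circ\git G,x)\longleftarrow(B,b)\lra((V'\oplus E)\git H,0)
\]
along which $(X_\lambda(\alpha)\cap V^\circ)\git G$ and $(X'\times\{0\})\git H$ have isomorphic pullbacks to $B$.
\item If $\dim X_\lambda(\alpha)\le e(\alpha)$, then $\kappa$ is flat.
\item If $x$ is simple, then $\cM_\lambda(\alpha)$ is smooth near the image of $x$, and over a neighborhood of this point $X_\lambda(\alpha)$ is a torsor under $G/\Gm$.
\end{enumerate}
\end{theorem}

Let $S_i$ be the representation of dimension $\epsilon_i$ on which all arrows act as zero. Let $\cN(\alpha)\subset X_0(\alpha)$ be the set of representations whose composition factors are among the $S_i$. The third ingredient is proven in \S\ref{s:nil}.

\begin{theorem}\label{t:nil}
We have $\dim\cN(\alpha)\le\alpha\cdot\alpha-q(\alpha)-\ell(\alpha)$.
\end{theorem}

Until \S\ref{ss:summary} we take $\lambda=\theta=0$, and we abbreviate
\[
X(\alpha)=X_0(\alpha),\qquad R(\alpha)=\cO(X(\alpha))^G,\qquad M(\alpha)=M_0(\alpha).
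\]
Let $\pi\colon X(\alpha)\to\Spec R(\alpha)$ be the quotient map. The ring $R(\alpha)$ is graded by polynomial degree. Theorem~\ref{t:lift} for $S=\Z$ shows that
\begin{equation}\label{e:hilb}
\text{if $\alpha$ is flat, the Hilbert series of $R(\alpha)$ is independent of $k$.}
\end{equation}

\subsection{The Fixed Locus}

We will argue by induction on $\alpha\cdot\alpha=\dim G$, for all quivers at once. Vertices outside the support of $\alpha$ may be deleted. So may a loop at a vertex with $\alpha_i=1$, since it only multiplies $X(\alpha)$ by a plane with trivial action. Neither operation affects flatness or the existence of simple representations. We call $(Q,\alpha)$ {\bf trimmed} if neither operation is possible. In this case
\begin{equation}\label{e:trim}
\sum_i\alpha_i\,g(\epsilon_i)\ge2\ell(\alpha).
\end{equation}

The fixed space $V^G$ consists of the representations in which the loops act by scalars and the other arrows act as zero. It lies in $X(\alpha)$ and has dimension $2\ell(\alpha)$. Define the open set
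\[
U=\Spec R(\alpha)\setminus\pi(V^G).
\]

\begin{lemma}\label{l:fixed}
At each closed point of $U$, the vector $\kappa$ of Theorem~\ref{t:slice} satisfies $\kappa\cdot\kappa<\alpha\cdot\alpha$. If $\alpha$ is flat, the complement of $\pi^{-1}(U)$ has codimension at least $g(\alpha)-\ell(\alpha)$ in $X(\alpha)$.
\end{lemma}

\begin{proof}
A point outside $V^G$ has a stabilizer of smaller dimension than the connected group $G$. This gives the first assertion. Translation by $V^G$ preserves $X(\alpha)$ and commutes with $G$. The complement of $\pi^{-1}(U)$ is therefore $V^G+\cN(\alpha)$. By Theorem~\ref{t:nil} its dimension is at most
\[
\alpha\cdot\alpha-q(\alpha)+\ell(\alpha)=e(\alpha)-g(\alpha)+\ell(\alpha).\qedhere
\]
\end{proof}

\begin{prop}\label{p:reduced}
If $\alpha$ is flat, then $R(\alpha)$ is reduced.
\end{prop}

\begin{proof}
We may assume that $(Q,\alpha)$ is trimmed. Theorem~\ref{t:cb}(1) and (\ref{e:trim}) give $g(\alpha)\ge2\ell(\alpha)$.

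Suppose first that $g(\alpha)\ge1$, so that $g(\alpha)-\ell(\alpha)\ge1$. By Theorem~\ref{t:slice}, Lemma~\ref{l:fixed}, and induction, $U$ is reduced. A nilpotent element of $R(\alpha)$ therefore vanishes on the dense open subscheme $\pi^{-1}(U)$ of $X(\alpha)$. A complete intersection has no embedded components, so this element is zero.

Now suppose that $g(\alpha)=0$. We claim that $R(\alpha)=k$. By (\ref{e:hilb}) we may take $k=\C$. Since $q(\alpha)=1$, the vector $\alpha$ is indivisible. We can therefore choose $\lambda$ with $\lambda\cdot\alpha=0$ and $\lambda\cdot\beta\ne0$ for all $0<\beta<\alpha$. The leading forms of the equations of $X_\lambda(\alpha)$ are a regular sequence defining $X(\alpha)$. Hence $\cO(X(\alpha))$ is the associated graded ring of $\cO(X_\lambda(\alpha))$, and complete reducibility gives
\[
\dim_\C R(\alpha)=\dim_\C\cO(X_\lambda(\alpha))^G.
\]
In particular $X_\lambda(\alpha)$ is nonempty. By the choice of $\lambda$, all of its points are simple. Theorem~\ref{t:cb}(2) shows that it is integral of dimension $\alpha\cdot\alpha-1$. This is also the dimension of each orbit, so the invariant functions are constant.
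\end{proof}

\subsection{Kleinian Singularities}

\begin{prop}\label{p:klein}
If $Q$ is extended Dynkin, then $R(\delta)$ is a normal domain.
\end{prop}

\begin{proof}
If $Q$ is a loop then $R(\delta)$ is a polynomial ring, so we assume that $Q$ has no loops. The radical of $(\ ,\ )$ is $\Z\delta$. By (\ref{e:fund}), an element of $\Sigma_0$ that is not a coordinate vector lies in this radical. Theorem~\ref{t:cb}(2) then shows that
\begin{equation}\label{e:affine}
\Sigma_0=\{\epsilon_i\colon i\in I\}\cup\{\delta\},
\end{equation}
and that $R=R(\delta)$ is a domain. The set $U$ is the complement of the origin, and $\pi^{-1}(U)$ is the locus of simple representations. By Theorem~\ref{t:slice}(3), $U$ is smooth and $\pi^{-1}(U)\to U$ is a torsor under $G/\Gm$. In particular $\dim U=2g(\delta)=2$.

We next trivialize the canonical bundle $\omega_U$. Let $\fp=\fg/k\cdot1$ be the Lie algebra of $G/\Gm$. The smooth variety $\pi^{-1}(U)$ is cut out in an open subset of $V$ by the regular sequence of quadrics $\tr(\xi\mu)$, where $\xi$ runs through a basis of $\fp$. The residue of a constant volume form on $V$ is a nowhere vanishing top form on $\pi^{-1}(U)$. It is homogeneous of degree
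\[
\dim V-2\dim\fp=2g(\delta)=2.
\]
Contract it with the vector fields given by a basis of $\fp$, which have degree zero. The result is $G$-invariant, because $G$ acts trivially on $\det V$ and $\det\fp$. It therefore descends to a nowhere vanishing section of $\omega_U$ of degree $2$.

The normalization of $R$ is the graded ring $\widetilde R=\Gamma(U,\cO)$, and $\widetilde R/R$ is finite-dimensional. Being normal of dimension two, $\widetilde R$ is Cohen--Macaulay. Its canonical module is $\Gamma(U,\omega_U)\cong\widetilde R(-2)$. By \cite[Corollary 4.4.6]{bh}, its Hilbert series satisfies
\begin{equation}\label{e:fe}
P(t^{-1})=t^2P(t).
\end{equation}
In characteristic zero we have $R=\widetilde R$ by \cite{cb3}. By (\ref{e:hilb}), the Hilbert series of $R$ therefore satisfies (\ref{e:fe}) in every characteristic. Subtracting, so does the Hilbert series of $\widetilde R/R$, which is a polynomial in $t$. For a polynomial, the left side of (\ref{e:fe}) involves only nonpositive powers of $t$ and the right side only positive powers. Hence $\widetilde R/R=0$.
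\end{proof}

\subsection{Symmetric Powers}

\begin{lemma}\label{l:bridge}
Suppose that $I=I_1\sqcup I_2$ and $\alpha$ are as in case {\rm(a)} or {\rm(b)} of Theorem~\ref{t:cb}{\rm(4)}. Then every $\beta\in\Sigma_0$ with $\beta\le\alpha$ is supported on $I_1$ or on $I_2$.
\end{lemma}

Here only the stated properties of the partition are assumed, and not the inequalities $(\alpha,\epsilon_i)\le0$.

\begin{proof}
Suppose not, and put $\gamma=\beta|_{I_2}$. Theorem~\ref{t:cb}(3) gives
\[
-\beta_{i_1}\beta_{i_2}=(\gamma,\beta-\gamma)\le-2.
\]
So $\beta_{i_1}=1$ and we are in case (b). Then $\sum_{i\in I_2}\delta_i(\beta,\epsilon_i)=(\beta,\delta)=-1$. By (\ref{e:fund}), there is a vertex $j\in I_2$ with $\delta_j=1$ and $(\beta,\epsilon_j)=-1$, and $(\beta,\epsilon_i)=0$ for all other $i\in I_2$.

Suppose that $j\ne i_2$. In the Dynkin root system on $I_2\setminus\{i_2\}$, the element $\gamma_{i_2}\delta-\gamma$ of the root lattice then equals the fundamental weight at $j$. This weight is minuscule since $\delta_j=1$, and a minuscule weight does not lie in the root lattice. Hence $j=i_2$. It follows that $(\gamma,\epsilon_i)=0$ for all $i\in I_2$, so $\gamma$ is a positive multiple of $\delta$. Now $(\delta,\beta-\delta)=-1$ contradicts Theorem~\ref{t:cb}(3).
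\end{proof}

The next observation is our tool for identifying $M(\alpha)$ when $\alpha\notin\Sigma_0$.

\begin{lemma}\label{l:identify}
Let $Y$ be an affine variety and $s\colon Y\to M(\alpha)$ a surjective morphism. If the induced map $k[V]^G\to\cO(Y)$ is surjective, then $s$ is an isomorphism.
\end{lemma}

\begin{proof}
The map $\cO(M(\alpha))\to\cO(Y)$ is injective because $M(\alpha)$ is reduced. It is surjective by hypothesis.
\end{proof}

\begin{prop}\label{p:sym}
Let $Q$ be extended Dynkin and $m\ge1$. Direct sum induces an isomorphism $\Sym^mM(\delta)\cong M(m\delta)$, and $k[V]^G\to\cO(M(m\delta))$ is surjective.
\end{prop}

\begin{proof}
By (\ref{e:affine}), which also holds for a loop, every semisimple representation of dimension $m\delta$ is a sum of $m$ representations of dimension $\delta$. These are unique up to order and isomorphism. So the direct sum map is bijective. By Lemma~\ref{l:identify}, it suffices to prove that $k[V(m\delta)]^G$ surjects onto $(R(\delta)^{\otimes m})^{S_m}$.

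Choose a vertex $0$ with $\delta_0=1$, and join it by one arrow to a new vertex $\infty$. Put $\alpha^+=m\delta+\epsilon_\infty$, so that $g(\alpha^+)=m$. We check that $\alpha^+$ is flat. In a decomposition of $\alpha^+$ into positive roots, one term has the form $\gamma+\epsilon_\infty$ and the others are roots of $Q$. Let $n$ of the latter be imaginary. They contribute $n$ to the sum in Theorem~\ref{t:cb}(1), and the real roots contribute nothing. Since $\gamma\le(m-n)\delta$, the remaining term contributes
\[
g(\gamma+\epsilon_\infty)=\gamma_0-q(\gamma)\le m-n.
\]
This proves flatness.

By Lemma~\ref{l:bridge}, direct sum with $S_\infty$ gives a bijection from $\Sym^mM(\delta)$ to $M(\alpha^+)$. The ring $R(\alpha^+)$ is reduced by Proposition~\ref{p:reduced}, so we obtain a graded injection
\begin{equation}\label{e:inj}
R(\alpha^+)\hookrightarrow(R(\delta)^{\otimes m})^{S_m}.
\end{equation}
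In characteristic zero $M(\alpha^+)$ is normal by \cite{cb3}, and (\ref{e:inj}) is an isomorphism by Zariski's main theorem. Both sides have Hilbert series independent of $k$. For the left side this is (\ref{e:hilb}). The right side has a basis of orbit sums of tensors formed from a homogeneous basis of $R(\delta)$, so the claim follows from (\ref{e:hilb}) for $\delta$. Hence (\ref{e:inj}) is an isomorphism for every $k$.

By Theorem~\ref{t:lift}, every element of $R(\alpha^+)$ comes from an invariant on $V(\alpha^+)$. Restricting these invariants to $V(m\delta)\subset V(\alpha^+)$ gives the required surjectivity.
\end{proof}

\subsection{Normality}

\begin{theorem}\label{t:zero}
For every $Q$ and $\alpha$, the variety $M(\alpha)$ is irreducible and normal, and $k[V]^G\to\cO(M(\alpha))$ is surjective.
\end{theorem}

\begin{proof}
We use induction on $\alpha\cdot\alpha$, and assume that $(Q,\alpha)$ is trimmed.

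\medskip
{\bf Case 1: $\alpha\in\Sigma_0$.} The scheme $X(\alpha)$ is an integral complete intersection. So $R(\alpha)$ is a domain, and the surjectivity follows from Theorem~\ref{t:lift}. If $\alpha$ is a coordinate vector then $X(\alpha)$ is a point. Otherwise Theorem~\ref{t:cb}(2) and (\ref{e:trim}) give $g(\alpha)\ge2\ell(\alpha)+1$.

Suppose that $g(\alpha)\ge2$. Then $g(\alpha)-\ell(\alpha)\ge2$. Since $X(\alpha)$ is Cohen--Macaulay, Lemma~\ref{l:fixed} shows that functions on $\pi^{-1}(U)$ extend to $X(\alpha)$. Thus
\[
R(\alpha)=\Gamma(\pi^{-1}(U),\cO)^G=\Gamma(U,\cO).
\]
The variety $U$ is normal by Theorem~\ref{t:slice} and induction. Hence $R(\alpha)$ is normal.

Suppose that $g(\alpha)=1$. Then $\sum_i\alpha_i(\alpha,\epsilon_i)=0$, and (\ref{e:fund}) forces $(\alpha,\epsilon_i)=0$ for all $i$. So $Q$ is extended Dynkin and $\alpha$ is a multiple of $\delta$. By (\ref{e:affine}) we have $\alpha=\delta$, and Proposition~\ref{p:klein} applies.

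\medskip
{\bf Case 2: $\alpha\notin\Sigma_0$ and $(\alpha,\epsilon_i)>0$ for some $i$.} There is no loop at $i$. By (\ref{e:fund}), every semisimple representation of dimension $\alpha$ has a summand $S_i$. Hence adding $S_i$ gives a surjection $M(\alpha-\epsilon_i)\to M(\alpha)$. Adding $S_i$ multiplies the characteristic polynomial of a cycle by a power of the variable. By Donkin's theorem and induction, $k[V(\alpha)]^G$ therefore surjects onto $\cO(M(\alpha-\epsilon_i))$. We conclude by Lemma~\ref{l:identify} and induction.

\medskip
{\bf Case 3: $\alpha\notin\Sigma_0$ and $(\alpha,\epsilon_i)\le0$ for all $i$.} If $Q$ is extended Dynkin and $\alpha=m\delta$, we apply Proposition~\ref{p:sym}. Otherwise there is a partition $I=I_1\sqcup I_2$ into nonempty sets such that every simple representation of dimension at most $\alpha$ is supported on one of them. This is clear if $Q$ is disconnected, and follows from Theorem~\ref{t:cb}(4) and Lemma~\ref{l:bridge} if $Q$ is connected. So direct sum gives a surjection
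\[
M(\alpha|_{I_1})\times M(\alpha|_{I_2})\lra M(\alpha).
\]
Invariants on $V(\alpha|_{I_1})\times V(\alpha|_{I_2})$ extend to $V(\alpha)$ by means of the equivariant projection. We again conclude by Lemma~\ref{l:identify} and induction.
\end{proof}

\subsection{Summary}\label{ss:summary}

We now return to arbitrary $\lambda$ and $\theta$.

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:integral}]
Normality and reducedness are local in the \'etale topology, and passage to the reduced subscheme commutes with \'etale base change. Part (1) of Theorem~\ref{t:main} therefore follows from Theorems~\ref{t:slice} and~\ref{t:zero}. Part (2) follows from Theorem~\ref{t:slice} and Proposition~\ref{p:reduced}.

For part (3), take $V^\circ=V$ in Theorem~\ref{t:slice}. By Theorem~\ref{t:zero}, the map $(X'\git H)_{\red}\to(V'\oplus E)\git H$ is a closed immersion. So $M_\lambda(\alpha)\to V\git G$ becomes a closed immersion over an \'etale neighborhood of each closed point of its image. The image is closed, so the map is a closed immersion. Now apply Donkin's theorem.

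Theorem~\ref{t:integral} follows from Theorem~\ref{t:lift} and Theorem~\ref{t:main}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:decomp}]
Consider a decomposition $\alpha=\sum m_t\sigma_t$ with distinct $\sigma_t\in\Sigma_\lambda$. The variety $Y=\prod\Sym^{m_t}M_\lambda(\sigma_t)$ is irreducible by Theorem~\ref{t:cb}(2). The direct sum map $s\colon Y\to M_\lambda(\alpha)$ is finite. This follows from Theorem~\ref{t:main}(3), because the coefficients of a monic factor of a monic polynomial are integral over those of the polynomial. The images of these finitely many maps cover $M_\lambda(\alpha)$. A connected component $Z$ is irreducible by normality, so $Z=s(Y)$ for some decomposition. It remains to show that $s\colon Y\to Z$ is birational. It is enough to find one fiber that is a reduced point.

If $g(\sigma_t)=0$ then $M_\lambda(\sigma_t)$ is a point. Choose $y\in Y$ such that all of its summands are simple, and those from the other factors are pairwise nonisomorphic. By the Jordan--H\"older theorem, $y$ is the only point in its fiber.

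By Theorem~\ref{t:slice}(3), a tangent vector at $y$ is given by deformations $\rho_j+\varepsilon c_j$ of the summands $\rho_j$ over the dual numbers. We take $c_j=0$ for the summands coming from factors that are points. Suppose that this vector is killed by $s$, so that $\sum_j\tr c_j=0$ on the path algebra of $\overline{Q}$. Fix one of the other summands $\rho_j$, which occurs only once. Choose $u$ in the path algebra with $\rho_j(u)=1$ and $\rho_{j'}(u)=0$ for $j'\ne j$. Evaluating on $uvwu$, with $v\in\ker\rho_j$ and $w$ arbitrary, gives $\tr(c_j(v)\rho_j(w))=0$. So $c_j$ vanishes on $\ker\rho_j$. It is then a derivation of a matrix algebra, hence inner. The tangent vector is therefore zero.
\end{proof}

It remains to prove Theorems~\ref{t:lift}, \ref{t:slice}, and~\ref{t:nil}.

\section{Rational Cohomology}\label{s:rc}

In this section we prove Theorem~\ref{t:lift}. We write $H^j(G,-)$ for the derived functors of invariants under the group scheme $G$. Put $A=\Z[V]$ and $\fp=\fg/\Z\cdot1$. The $\Z$-module $\fp$ is free of rank $\dim G-1$.

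\subsection{Good Filtrations}

Over a field, we call a $G$-module {\em good} if it is a direct sum of finite-dimensional modules with good filtrations. We need the following standard facts.
\begin{itemize}
\item A good module has no higher cohomology \cite[II.4.13]{jan}.
\item Among finite-dimensional modules, the quotient of a good module by a good submodule is good \cite[II.4.17]{jan}.
\item A tensor product of good modules is good (\cite{mat}; see \cite[II.4.21]{jan}).
\item If $E$ and $F$ are the standard representations of two factors of $G$, possibly equal, then $\Sym^r(E\otimes F^*)$ is good. This follows from the Cauchy filtration \cite{abw} and the previous fact.
\end{itemize}
It follows that $A$ and $\Sym^r\fg$ are good over every field. Multiplication by $1\in\fg$ gives an exact sequence
\[
0\lra\Sym^{r-1}\fg\lra\Sym^r\fg\lra\Sym^r\fp\lra0,
\]
so $\Sym^r\fp$ is good as well.

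\begin{lemma}\label{l:wedge}
For every abelian group $N$ with trivial $G$-action and every $i\ge0$, we have
\[
H^j\Big(G,\bigwedge\nolimits^i\fp\otimes A\otimes N\Big)=0\qquad\text{for }j\ge\max(i,1).
\]
\end{lemma}

\begin{proof}
We first work over a field. We show by induction on $i$ that $H^j(G,\bigwedge^i\fp\otimes E)=0$ for every good module $E$ and every $j\ge\max(i,1)$. The case $i=0$ was recalled above. For $i\ge1$, the sequence
\[
0\lra\bigwedge\nolimits^i\fp\lra\bigwedge\nolimits^{i-1}\fp\otimes\Sym^1\fp\lra\cdots\lra\Sym^i\fp\lra0
\]
is exact in every characteristic. Tensor it with $E$. The group $H^j(G,\bigwedge^i\fp\otimes E)$ is then filtered by subquotients of the groups
\[
H^{j-r+1}\Big(G,\bigwedge\nolimits^{i-r}\fp\otimes\Sym^r\fp\otimes E\Big),\qquad1\le r\le i.
\]
If $j\ge i$, then $j-r+1\ge\max(i-r,1)$. Since $\Sym^r\fp\otimes E$ is good, these groups vanish by induction.

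Now let $D$ be a graded piece of $\bigwedge^i\fp\otimes A$ over $\Z$, and let $j\ge\max(i,1)$. The group $H^j(G,D)$ is finitely generated \cite[II.B.5]{jan}. By the universal coefficient theorem \cite[I.4.18]{jan}, its reduction modulo any prime $p$ embeds in $H^j(G,D\otimes\F_p)=0$. Hence $H^j(G,D)=0$ for all such $j$. A second application of the universal coefficient theorem gives $H^j(G,D\otimes N)=0$.
\end{proof}

\subsection{The Koszul Complex}

\begin{proof}[Proof of Theorem~\ref{t:lift}]
Write $\cO=\cO(X_\lambda(\alpha))$. The ideal of $X_\lambda(\alpha)$ is generated by the image of the $G$-equivariant map
\[
\fp\lra A\otimes S,\qquad\xi\longmapsto\tr(\xi(\mu-\lambda)).
\]
This map is well defined because $\lambda\cdot\alpha=0$. By the hypothesis on dimensions, a basis of $\fp$ gives a regular sequence on the fiber over $S$ at every point of $X_\lambda(\alpha)$. By \cite[Corollary to Theorem 22.5]{matsu}, the ring $\cO$ is flat over $S$ and is resolved by the Koszul complex. The resolution stays exact after tensoring with any $S$-module $N$. We obtain a resolution of $\cO\otimes_SN$ by the $G$-modules
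\[
K_i=\bigwedge\nolimits^i\fp\otimes A\otimes N.
\]

For $i\ge1$ let $Z_i$ be the image of $K_i\to K_{i-1}$. We claim that $H^j(G,Z_i)=0$ for $j\ge i$. This is clear for large $i$. The sequence $0\to Z_{i+1}\to K_i\to Z_i\to0$ places $H^j(G,Z_i)$ between $H^j(G,K_i)$ and $H^{j+1}(G,Z_{i+1})$. So the claim follows from Lemma~\ref{l:wedge} by descending induction.

In particular $Z_1$ is acyclic, as is $K_0$. Therefore $\cO\otimes_SN=K_0/Z_1$ is acyclic, and $K_0^G\to(\cO\otimes_SN)^G$ is surjective. For $N=S$ this is the last assertion of the theorem.

By acyclicity, the functor $N\mapsto(\cO\otimes_SN)^G$ is exact. It commutes with direct sums, so a free presentation of $N$ shows that it equals $\cO^G\otimes_SN$. This gives both the flatness of $\cO^G$ and its compatibility with base change.
\end{proof}

\section{\'Etale Slices}\label{s:slice}

In this section we prove Theorem~\ref{t:slice}, adapting the construction of \cite{cb3}. For quivers without relations, slices in characteristic $p$ were studied by Domokos and Zubkov \cite{dz}. We cannot appeal to complete reducibility. The trace form of $\fg$ may also be degenerate on the Lie algebra of the stabilizer, and in characteristic $2$ a quadratic map is not determined by its polarization. We avoid these problems by making all choices on multiplicity spaces.

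\subsection{The Fundamental Lemma}

We use the following form of Luna's fundamental lemma, which holds in every characteristic \cite[Theorem 6.2]{br}.

\begin{theorem}[Bardsley--Richardson]\label{t:br}
Let $K$ be a reductive group and $\phi\colon Y\to Z$ an equivariant morphism of smooth irreducible affine $K$-varieties. Suppose that $\phi$ is \'etale at $y$, that the orbits $Ky$ and $K\phi(y)$ are closed, and that $\phi$ is injective on $Ky$. After replacing $Y$ by the nonvanishing locus of an invariant that is nonzero at $y$, the map $Y\git K\to Z\git K$ is \'etale and $Y\cong Z\times_{Z\git K}Y\git K$.
\end{theorem}

Invariants commute with flat base change. So for every closed $K$-stable subscheme $Z'\subset Z$, reduced or not, we then have
\begin{equation}\label{e:bc}
\phi^{-1}(Z')\git K\cong Z'\git K\times_{Z\git K}Y\git K.
\end{equation}

\subsection{The Local Quiver}

For $y,z\in V$ put
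\[
m(y,z)=\sum_{a\in Q}(y_az_{a^*}-y_{a^*}z_a),\qquad\omega(y,z)=\tr m(y,z).
\]
Then $\mu(y)=m(y,y)$, and $\omega$ is a nondegenerate alternating form. Define
\[
d_0\colon\fg\to V,\quad d_0\xi=[\xi,x],\qquad d_1\colon V\to\fg,\quad d_1y=m(x,y)+m(y,x).
\]
Direct computation gives
\begin{equation}\label{e:d}
\mu(x+y)-\lambda=d_1y+\mu(y),\qquad d_1d_0=0,\qquad\tr(\xi\,d_1y)=\omega(d_0\xi,y).
\end{equation}
Thus $D=d_0(\fg)$ is isotropic and $\ker d_1=D^\perp$. The image of $d_1$ is the orthogonal complement of $\fh=\ker d_0=\End(x)$ under the trace form.

Write $x=\bigoplus_tT_t\otimes K_t$, where the $T_t$ are pairwise nonisomorphic $\theta$-stable representations and $K_t$ is a vector space of dimension $\kappa_t$. Then $\fh=\bigoplus_t\End(K_t)$, and the scheme-theoretic stabilizer of $x$ is $H=\prod_t\GL(K_t)$. We have
\[
V=\bigoplus_{s,t}C_{st}\otimes\Hom(K_s,K_t),\qquad C_{st}=\bigoplus_{a\in\overline{Q}}\Hom\big((T_s)_{t(a)},(T_t)_{h(a)}\big).
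\]
The space $\fg$ decomposes in the same way, compatibly with $d_0$. So $D=\bigoplus D_{st}\otimes\Hom(K_s,K_t)$ for certain subspaces $D_{st}\subset C_{st}$.

The formula for $\omega$ defines a perfect pairing of $C_{st}$ with $C_{ts}$, under which $D_{st}$ annihilates $D_{ts}$. For $s=t$ it is alternating. We can therefore choose decompositions
\[
C_{st}=D_{st}\oplus W_{st}\oplus L_{st}
\]
such that $D_{st}$ is dual to $L_{ts}$, the space $W_{st}$ is dual to $W_{ts}$, and all other pairs of summands are orthogonal. For $s<t$, split the flag $D_{st}\subset D_{ts}^\perp\subset C_{st}$ and give $C_{ts}$ the dual splitting. For $s=t$, extend a basis of $D_{tt}$ to a symplectic basis. Tensoring with $\Hom(K_s,K_t)$ and summing, we obtain a decomposition of $H$-modules
\[
V=D\oplus W\oplus L,\qquad\ker d_1=D\oplus W.
\]

For $s<t$ choose dual bases $\{b\}$ of $W_{st}$ and $\{b^*\}$ of $W_{ts}$. For each $t$ choose a symplectic basis $\{b,b^*\}$ of $W_{tt}$. In both cases we normalize so that $\omega(b,b^*)=1$. Let $Q'$ be the quiver whose vertices are the indices $t$ and whose arrows are the vectors $b$. Then $W=V'$. We write $\mu'$ for the moment map of $(Q',\kappa)$.

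Let $\tau\colon\fg\to\fh$ be the partial trace over the $T_t$ on the diagonal blocks. It is adjoint to the inclusion of $\fh$ in $\fg$. So $E=\ker\tau$ is the image of $d_1$, and $d_1\colon L\to E$ is an isomorphism.

\begin{lemma}\label{l:tau}
As polynomial maps on $W\oplus L$, we have $\tau(\mu(x+w+l)-\lambda)=\mu'(w)$.
\end{lemma}

\begin{proof}
By (\ref{e:d}), the left side equals $\tau m(w+l,w+l)$. For $c\in C_{st}$, $c'\in C_{ts}$, $u\in\Hom(K_s,K_t)$ and $u'\in\Hom(K_t,K_s)$, we have
\[
\tau m(c\otimes u,c'\otimes u')=\omega(c,c')\,uu'.
\]
All other pairs of blocks contribute zero. Since $L_{st}$ is orthogonal to $W_{ts}\oplus L_{ts}$, the terms involving $l$ vanish. What remains is $\sum_b(w_bw_{b^*}-w_{b^*}w_b)=\mu'(w)$.
\end{proof}

\subsection{Construction of the Slice}

\begin{proof}[Proof of Theorem~\ref{t:slice}]
For each $t$ choose an $I$-graded linear endomorphism of $T_t$ of trace $1$. Tensoring with these gives an $H$-equivariant section of $\tau$, and hence an $H$-equivariant projection $\varpi\colon\fg\to E$. Let $Y=(x+W+L)\cap V^\circ$. Define
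\begin{align*}
\Psi&\colon G\times^HY\lra V^\circ,&\Psi(\gamma,y)&=\gamma y,\\
\Phi&\colon Y\lra V'\oplus E,&\Phi(x+w+l)&=\big(w,\varpi(\mu(x+w+l)-\lambda)\big).
\end{align*}
The map $\Psi$ is \'etale at $(1,x)$ because $\fg/\fh\cong D$. The differential of $\Phi$ at $x$ is $(w,l)\mapsto(w,d_1l)$, so $\Phi$ is \'etale at $x$. Since $(\tau,\varpi)\colon\fg\to\fh\oplus E$ is an isomorphism, Lemma~\ref{l:tau} gives an equality of schemes
\begin{equation}\label{e:slice}
X_\lambda(\alpha)\cap Y=\Phi^{-1}(X'\times\{0\}).
\end{equation}

The orbit of the polystable point $x$ is closed in $V^\circ$. So Theorem~\ref{t:br} applies to $\Psi$ for the group $G$, and it also applies to $\Phi$ for the group $H$. Shrink $Y$ so that both conclusions hold, and put $B=Y\git H=(G\times^HY)\git G$. By (\ref{e:bc}) and (\ref{e:slice}), both pullbacks in part (1) equal $(X_\lambda(\alpha)\cap Y)\git H$.

Since $X'$ is a cone, (\ref{e:slice}) also gives
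\[
\dim X'-\dim H=\dim_xX_\lambda(\alpha)-\dim G.
\]
We have $\dim V'=\dim V-2(\dim G-\dim H)$, whence $e(\kappa)-\dim H=e(\alpha)-\dim G$. This proves part (2).

If $x$ is simple, take $\theta=0$ and $V^\circ=V$. Then $H=\Gm$ acts trivially and $X'=V'$. So $X_\lambda(\alpha)\cap Y$ is smooth and equals its own quotient by $H$. The pullback of $X_\lambda(\alpha)$ to $B$ is $G/\Gm\times(X_\lambda(\alpha)\cap Y)$. This proves part (3).
\end{proof}

\section{Nilpotent Representations}\label{s:nil}

We conclude with the proof of Theorem~\ref{t:nil}. The bound is due to Crawley-Boevey \cite{cb3}, and to Lusztig \cite{lus} for quivers without loops. We include the argument to confirm that it holds in every characteristic.

For a subset $Z\subset X(\alpha)$, define its {\em excess} to be $\dim Z-(\alpha\cdot\alpha-q(\alpha))$. We must show that $\cN(\alpha)$ has excess at most $-\ell(\alpha)$. We use induction on $\sum_i\alpha_i$, the case $\alpha=0$ being trivial.

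Fix a vertex $i$ and write $g_i=g(\epsilon_i)$. For $T\in\cN(\alpha)$, let $T'\subset T$ be the subrepresentation obtained by replacing $T_i$ with the sum of the images of the arrows of $\overline{Q}$ ending at $i$. Put $h_i(T)=\dim T/T'$, and let $\cN(\alpha,m)\subset\cN(\alpha)$ be the locus where $h_i=m$.

\begin{lemma}\label{l:step}
Let $m\ge1$ and $\alpha'=\alpha-m\epsilon_i$. Consider the set of $T\in\cN(\alpha,m)$ with $h_i(T')=m'$. Its excess is at most the excess of $\cN(\alpha',m')$ plus $mm'-g_im^2$.
\end{lemma}

\begin{proof}
Such a representation is specified by three pieces of data. The first is the subspace $T_i'\subset T_i$, which contributes $m\alpha_i'$ to the dimension. The second is a point $T'\in\cN(\alpha',m')$. The third consists of the images of a basis of a complement to $T_i'$ under the arrows starting at $i$.

For each of the $m$ basis vectors, the equation $\mu=0$ says that these images lie in the kernel of
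\[
\sum\pm T'_{a^*}\colon\bigoplus_{a\in\overline{Q},\ t(a)=i}T'_{h(a)}\lra T_i',
\]
where $a^{**}=a$. The source has dimension $2\alpha_i'-(\epsilon_i,\alpha')$, and the image has dimension $\alpha_i'-m'$. So the dimension of our set is at most
\[
\dim\cN(\alpha',m')+2m\alpha_i'-m(\epsilon_i,\alpha')+mm'.
\]
The lemma follows, since
\[
(\alpha\cdot\alpha-q(\alpha))-(\alpha'\cdot\alpha'-q(\alpha'))=2m\alpha_i'-m(\epsilon_i,\alpha')+g_im^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nil}]
Every nonzero $T\in\cN(\alpha)$ has $h_i(T)>0$ for some $i$. Apply the operation $T\mapsto T'$ at this vertex until $h_i$ becomes zero. Let $m_1,\dots,m_s\ge1$ be the successive values of $h_i$, and let $\alpha''$ be the final dimension vector. There are finitely many possibilities for $i$ and $(m_1,\dots,m_s)$. By Lemma~\ref{l:step} and induction, the corresponding subset of $\cN(\alpha)$ has excess at most
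\begin{equation}\label{e:excess}
-\ell(\alpha'')+\sum_{j=1}^{s-1}m_jm_{j+1}-g_i\sum_{j=1}^sm_j^2.
\end{equation}

If $g_i=0$, then every arrow ending at $i$ starts at a vertex where $T'$ and $T$ agree. So $s=1$ and (\ref{e:excess}) equals $-\ell(\alpha'')$. If $g_i\ge1$, we use that the integral quadratic form $\sum m_j^2-\sum m_jm_{j+1}$ is positive definite. It follows that (\ref{e:excess}) is at most
\[
-\ell(\alpha'')-1-(g_i-1)\sum_jm_j^2\le-\ell(\alpha'')-g_i.
\]
The supports of $\alpha$ and $\alpha''$ differ at most at $i$, so $\ell(\alpha)\le\ell(\alpha'')+g_i$. In both cases the excess is therefore at most $-\ell(\alpha)$.
\end{proof}

This completes the proof of Theorems~\ref{t:main}, \ref{t:integral}, and~\ref{t:decomp}.

\begin{thebibliography}{99}

\bibitem{abw} K. Akin, D. Buchsbaum, and J. Weyman, {\em Schur functors and Schur complexes}, Adv. Math. {\bf 44} (1982), 207--278.

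\bibitem{br} P. Bardsley and R. W. Richardson, {\em \'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. (3) {\bf 51} (1985), 295--317.

\bibitem{bs} G. Bellamy and T. Schedler, {\em Symplectic resolutions of quiver varieties}, Selecta Math. (N.S.) {\bf 27} (2021).

\bibitem{bh} W. Bruns and J. Herzog, {\em Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{cb1} W. Crawley-Boevey, {\em Geometry of the moment map for representations of quivers}, Compositio Math. {\bf 126} (2001), 257--293.

\bibitem{cb2} W. Crawley-Boevey, {\em Decomposition of Marsden--Weinstein reductions for representations of quivers}, Compositio Math. {\bf 130} (2002), 225--239.

\bibitem{cb3} W. Crawley-Boevey, {\em Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. {\bf 325} (2003), 55--79.

\bibitem{dksw} S. Dasgupta, M. Kakde, J. Silliman, and J. Wang, {\em The Brumer--Stark conjecture over $\Z$}, arXiv:2310.16399.

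\bibitem{dz} M. Domokos and A. N. Zubkov, {\em Semisimple representations of quivers in characteristic $p$}, Algebr. Represent. Theory {\bf 5} (2002), 305--317.

\bibitem{don1} S. Donkin, {\em The normality of closures of conjugacy classes of matrices}, Invent. Math. {\bf 101} (1990), 717--736.

\bibitem{don2} S. Donkin, {\em Polynomial invariants of representations of quivers}, Comment. Math. Helv. {\bf 69} (1994), 137--141.

\bibitem{fs} L. Fargues and P. Scholze, {\em Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem{gg} W. L. Gan and V. Ginzburg, {\em Almost-commuting variety, $\mathcal{D}$-modules, and Cherednik algebras}, Int. Math. Res. Pap. (2006).

\bibitem{jan} J. C. Jantzen, {\em Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

\bibitem{king} A. D. King, {\em Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) {\bf 45} (1994), 515--530.

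\bibitem{lus} G. Lusztig, {\em Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. {\bf 4} (1991), 365--421.

\bibitem{mat} O. Mathieu, {\em Filtrations of $G$-modules}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 23} (1990), 625--644.

\bibitem{matsu} H. Matsumura, {\em Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{nak} H. Nakajima, {\em Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. {\bf 76} (1994), 365--416.

\bibitem{zhou} Y. Zhou, {\em On the reducedness of quiver schemes}, preprint, 2022.

\end{thebibliography}

\end{document}
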